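\documentclass[twocolumn,prl,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Imaging correlations at the quantum limit with a phase-modulated local oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The light leaving an optomechanical cavity carries two quantum signatures, sideband asymmetry and squeezing. Both can be reconstructed from one heterodyne trace, but only against an added unit of vacuum noise. A field squeezed to a fraction $s$ of shot noise then takes a time $\propto 1/s^2$ to image to a given relative accuracy, however the current is filtered. Here we show theoretically that the same balanced detector escapes this penalty if the modulation is moved from the data analysis to the local oscillator phase. For any stationary Gaussian field, a matched phase dither measures the squeezing strength and angle in a chosen frequency bin exactly at the quantum Cram\'er-Rao limit, and the complete spectral matrix within a factor of two of it. For a resonantly probed oscillator with a hot bath, one setting approaches the limit for the complete matrix across the whole mechanical line. Where the squeezing axis rotates with frequency, we prove that any schedule of homodyne, heterodyne or dithered settings still needs a time of order $1/s$. We then construct a local oscillator waveform which, given a reference model, images the band in a time independent of $s$ without filter cavities.
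\end{abstract}

\maketitle

Quantum-limited displacement sensors, from gravitational-wave interferometers \cite{LIGO} to optomechanical cavities \cite{AKM}, are usually read out by beating their output against a local oscillator (LO). The choice of LO decides what can be seen. Homodyne detection shows ponderomotive squeezing \cite{Purdy2013}, but misses both the Stokes/anti-Stokes asymmetry \cite{Safavi} and the squeezing hidden in unequal-time correlations \cite{Synodyne}. A heterodyne power spectral density (PSD) shows the asymmetry and averages the correlations away.

Pontin {\em et al.} \cite{Pontin,Monteiro} showed that a square-wave filter applied to the heterodyne autocorrelator brings these correlations back, so that one trace images all quadratures (``r-heterodyning''). Heterodyne correlations also underlie quantum thermometry \cite{Purdy2017} and a recent observation of stationary optomechanical entanglement \cite{Deplano}. However, no processing removes the vacuum noise which entered from the image band. Alternatives either place cavities in the signal path \cite{Kimble,Barbosa,Dioum} or, as in synodyne detection \cite{Synodyne,Ockeloen}, are matched to one frequency at a time.

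Here we ask how fast the complete image can be acquired, and show that LO phase control alone improves on the best processing of a heterodyne trace by an unbounded factor. We obtain (i) a periodic dither which is within a factor of two of every quantum measurement in any chosen frequency bin, (ii) a regime in which it is asymptotically optimal over an entire optomechanical line, and (iii) an aperiodic waveform whose cost over a broad band does not grow with the squeezing. Derivations are in Secs.~A--E of the Supplemental Material below.

We consider a stationary Gaussian field with quadrature fluctuations $R=(X,Y)^T$, where $X=\hat a+\hat a^\dagger$ and $Y=-i(\hat a-\hat a^\dagger)$. Detection losses are counted as part of the field. An LO of phase $\theta(t)$ gives the current
\begin{equation}
i(t)=e(t)^TR(t),\qquad e=(\cos\theta,\sin\theta)^T.
\end{equation}
The object to be imaged is the symmetrised spectral matrix $V(\omega)$ of $R$, normalised to $V=1$ for vacuum. In the circular basis $c_\pm=(1,\mp i)^T/\sqrt2$, its diagonal entries are $2n_\pm+1$, with $n_\pm$ the sideband photon spectra. Its off-diagonal entry is the correlation $2S_{\hat a\hat a}$ recovered in Ref.~\cite{Pontin}. Homodyning gives only $e^TVe$, whose extremes over $\theta$ we call $S_{\min}$ and $S_{\max}$. The true squeezing is the smallest eigenvalue $s\le S_{\min}$ of $V$.

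A squeezed feature is resolved only when the error is small compared with the feature itself. For an estimate $\hat V$ from a trace of duration $T$, in a bin of width $\Delta$ (in Hz), we therefore define the cost $C$ by
\begin{equation}
\big\langle\|V^{-1/2}(\hat V-\langle\hat V\rangle)V^{-1/2}\|^2\big\rangle=\frac{C}{T\Delta},
\label{cost}
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. This bounds the mean-square relative error of every homodyne PSD, of both $2n_\pm+1$, and of the hidden squeezed variance. The time needed for a given accuracy is proportional to $C$. As usual we take long traces and bins narrower than the spectral features, so that a bin holds $T\Delta$ independent sideband pairs. Lower bounds refer to locally unbiased estimators.

The benchmark follows from the decomposition
\begin{align}
N_*&=\re V/\sqrt{\det\re V},\nonumber\\
\nu_\pm&=\sqrt{\det\re V}\pm(n_+-n_-)\ge1 .
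\label{normal}
\end{align}
Each pair consists of two thermal modes of variances $\nu_\pm$, squeezed into the shape $N_*$. With $u_\pm=1/\nu_\pm$, every measurement, including photon counting and collective ones, obeys (Sec.~A)
\begin{equation}
C\ge C_Q=4+2(u_++u_-)-(u_+-u_-)^2 .
\label{CQ}
\end{equation}
This bound lies between 4 and 8 however deep the squeezing.

Now let $\theta(t)$ be any periodic waveform, fast enough that its image bands hold vacuum. We demodulate the current as
\begin{equation}
\tilde R(t)=A^{-1}e(t)\,i(t),\qquad A=\overline{e\,e^T},
\end{equation}
where the bar is a time average. The spectral matrix of $\tilde R$ is $V+N$, where $N=A^{-1}-1$ is real and has unit determinant. Subtracting $N$ from the averaged periodogram gives (Sec.~B)
\begin{equation}
C=\left(2+\Tr V^{-1}N\right)^2 .
\label{CN}
\end{equation}
Heterodyning is the case $N=1$, so
\begin{equation}
C_{\rm het}=(2+\Tr V^{-1})^2>(2+1/s)^2 .
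\label{Chet}
\end{equation}
This is also the Cram\'er-Rao bound of the heterodyne current. It applies to every r-heterodyne filter and cross-correlation estimator, whatever peak heights they display.

Instead, let the LO toggle between two phases $\theta_0\pm\alpha$ with equal dwell times. Along and across $\theta_0$ we then have $N={\rm diag}(\tan^2\alpha,\cot^2\alpha)$, which runs continuously from homodyne ($\alpha\to0$) to heterodyne ($\alpha=\pi/4$) noise. Such a dither can only produce a real $N$, whereas $V$ is complex. However, Eq.~(\ref{normal}) shows that stationarity makes the shape $N_*$ real as well. The asymmetry, and with it the hidden squeezing, resides entirely in $\nu_+\ne\nu_-$. We obtain $N=N_*$ by centring $\theta_0$ on the quietest homodyne quadrature and setting
\begin{equation}
\tan^4\alpha=S_{\min}/S_{\max}.
\label{match}
\end{equation}
Then, at any temperature, loss, asymmetry and squeezing,
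\begin{equation}
C=(2+u_++u_-)^2\le 2C_Q\le16 .
\label{Cdither}
\end{equation}
The two components of $V$ which describe the squeezing strength and angle are measured {\em exactly} at their joint quantum limit. The remaining gap comes from $\nu_\pm$ and closes when both are large. The setting can be found from the data themselves in about $\log_2\log_2(S_{\max}/S_{\min})$ short runs (Sec.~B).

In optomechanics one setting can serve a whole line. For a resonant probe of a high-$Q$ oscillator with linewidth $\Gamma$ and bath occupancy $\bar n$, the standard output spectrum \cite{AKM,Synodyne} is, in the $(X,Y)$ basis,
\begin{equation}
V=\begin{pmatrix}1&K^*\\K&1+|K|^2(1+1/q)\end{pmatrix}.
\label{OM}
\end{equation}
Here $K=2q(2\bar n+1)/(x+i)$, $x=2(\omega-\omega_M)/\Gamma$, and $q$ is the ratio of back-action to bath force noise. At detection efficiency $\eta$, a single dither about the amplitude quadrature gives, simultaneously for all $|x|\le x_b$ (Sec.~C),
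\begin{equation}
\frac{C}{C_Q}\le\left[1+\frac{\sqrt{(1+1/q)(1+x_b^2)}}{2\eta(2\bar n+1)}\right]^2 .
\label{line}
\end{equation}
For $\bar n=10^5$, $q\ge1$ and $\eta\ge1/2$, the complete image is within $0.2\%$ of the quantum limit over a hundred linewidths.

When the bracket in Eq.~(\ref{line}) is close to one, the speed-up over optimally processed heterodyne is $[1+1/(2s)]^2$, with $s\simeq1-\eta+\eta/(1+q)$. It is $9/4$ even in the thermal regime $q\ll1$. For $q=10$ it is 8 at $\eta=0.8$ and 42 at $\eta=1$.

The same trace also retains the displacement sensitivity of homodyning. A coherent signal with quadrature vector $\chi$ has a signal-to-noise ratio $\chi^\dagger(V+N)^{-1}\chi\ge\chi^\dagger V^{-1}\chi/(1+\Tr V^{-1}N)$. The denominator tends to one in this regime, and by the Cauchy-Schwarz inequality no homodyne angle exceeds $\chi^\dagger V^{-1}\chi$.

\begin{table}[t]
\caption{Imaging cost $C$ at the worst frequency of the band. The first case is Eq.~(\ref{OM}) with $\eta=1$ and $\bar n\to\infty$. The second is squeezed vacuum whose axis is turned through $\Phi$ by a cavity.}
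\begin{ruledtabular}
\begin{tabular}{lcc}
Readout & Hot line & Rotating axis\\
\hline
Heterodyne, best filter & $(3+q)^2$ & $(2+s+1/s)^2$\\
Best dither schedule & $4$ & $\ge\Phi/(4\pi s)$\\
Slotted LO & -- & $\le400\lceil5\Lambda\rceil$\\
Any measurement & $\ge4$ & $\ge8$
\end{tabular}
\end{ruledtabular}
\label{Tab1}
\end{table}

Nearly pure fields are harder, because $N_*$ can vary rapidly with frequency. Take a pure field of squeezing $s$ whose axis turns through an angle $\Phi\le\pi$ across the band. For any schedule of homodyne, heterodyne and dithered settings, even an adaptive one, some frequency has (Sec.~D)
\begin{equation}
C\ge\frac{\Phi}{4\pi s}.
\label{nogo}
\end{equation}
This may suggest that filter cavities are unavoidable. We now show that they are not.

Let $V_0(\omega)$ be a rational reference spectrum, as produced by any stable linear system with finitely many modes and white inputs. It has a rational whitening filter $W(\omega)=W(-\omega)^*$, bounded on the real axis, with $WV_0W^\dagger=1$ \cite{Youla}. Let $\prod_{k=1}^p(\omega-\zeta_k)$ be a common denominator of $W$; $p$ need not exceed twice the number of modes. For a frequency interval $B$ we define
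\begin{equation}
\ell(\omega)=\sum_{k=1}^p\frac1{|\omega-\zeta_k|},\qquad\Lambda=\int_B\ell(\omega)\,d\omega .
\label{Lambda}
\end{equation}

The idea is to sample the whitened field, in which no quadrature is squeezed. Within one time slot, any single variable $\int f(t)^TR(t)\,dt$ can be measured with no added noise, by pointing $e(t)$ along $f(t)$ and weighting the current by $|f(t)|$. A sample of the whitened field does not normally fit in a slot, since $W$ rings indefinitely. It fits exactly if the spectrum of the sampling window vanishes at the poles $\zeta_k$. We take one such sample per slot. A random polarisation gives access to all components of $V$, and random gaps between slots remove aliasing. Correlations between slots then supply a resolution much finer than the inverse slot length.

Section~E gives the waveform and the estimator. For any rational $V$ with $\mu_1V_0\le V\le\mu_2V_0$ at all frequencies, one trace yields
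\begin{equation}
C(\omega)\le400\,\lceil5\Lambda\rceil\,(\mu_2/\mu_1)^2\quad\text{for all }\omega\in B,
\label{slots}
\end{equation}
in the limit $T\to\infty$ followed by $\Delta\to0$. An inexact reference increases the variance but does not bias the image.

The reference enters Eq.~(\ref{slots}) only through the poles. For white squeezed vacuum reflected from a lossless detuned cavity with quadrature response $O(\omega)$, we may take $W={\rm diag}(s^{-1/2},s^{1/2})\,O^\dagger$. Its poles are those set by the cavity, so $C$ stays bounded as $s\to0$, while Eqs.~(\ref{Chet}) and (\ref{nogo}) diverge (Table~\ref{Tab1}). Even the pole positions drop out if we give up a fraction $\epsilon$ of the band, since $\lceil5\Lambda\rceil$ can then be replaced by $10p\ln(1+p/\epsilon)+p+1$. On the rest of the band, the overhead relative to the quantum limit is then bounded in terms of the number of modes, whatever the squeezing.

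The constant in Eq.~(\ref{slots}) is large and has not been optimised. The slots settle the scaling, while the dither is the practical choice at present squeezing levels. Equations~(\ref{Chet}) and (\ref{nogo}) hold even if those methods are given the same reference, whose one-off cost we do not count. We have assumed that $\theta(t)$ is known. As in any squeezing measurement, unrecorded phase noise would mix in the antisqueezed quadrature.

Several of our ingredients are established. The noise $N$ is that of general-dyne detection \cite{Genoni}, and its shaping by LO modulation was analysed for gravitational-wave readout \cite{Buonanno}. Equation~(\ref{CQ}) applies the right-logarithmic-derivative method \cite{Yuen,Gao}. For discrete modes, matching a Gaussian measurement to the state makes tomography almost independent of energy \cite{Bittel,Chen}, and recovers half the quantum Fisher information in every direction at a pure state \cite{Grzywa}. Those protocols match each mode separately, which for a spectrum means a different measurement in each bin. Here one LO must serve all frequencies, and Eqs.~(\ref{line}), (\ref{nogo}) and (\ref{slots}) address that constraint. The slots build on time-domain variational readout of a force \cite{Vyatchanin} and its discrete-sampling form \cite{Danilishin}. They also use alias-free sampling \cite{Shapiro} and the inversion of random measurements \cite{Huang}. To our knowledge, a squeezing-independent cost for imaging a frequency-dependent spectral matrix by LO control alone has not been obtained before.

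In conclusion, asymmetry and squeezing can be read from a single trace without paying the heterodyne noise penalty. A square wave on the LO phase images a hot optomechanical line at the quantum limit. A slotted waveform extends the quantum-limited scaling to frequency-dependent squeezing of any depth. How far its constant can be reduced, and whether it must grow with the number of modes, remain open.

\section*{Acknowledgements}
The problem treated here was prompted by Ref.~\cite{Pontin}. No experimental or simulated data were used.

\clearpage
\onecolumngrid
\section*{Supplemental Material}

We use $\tilde f(\omega)=\int f(t)e^{i\omega t}dt$ for filters, and $\sinc y=\sin y/y$. For any prescribed $\theta(t)$, the currents at different times commute. Their statistics are those of $e(t)^TR(t)$ with $R$ a classical Gaussian process of spectral matrix $V$, which is the Wigner representation used in Secs.~B--E.

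\subsection*{A. Normal form and quantum limit}

Let $M=N_*^{1/2}$. It is real with unit determinant, so $R\to M^{-1}R$ is a canonical transformation and leaves every antisymmetric $2\times2$ matrix unchanged. The antisymmetric part of $V$ is $(n_+-n_-)(c_+c_+^\dagger-c_-c_-^\dagger)$, while $\re V$ is mapped to $\sqrt{\det\re V}$ times the identity. Hence
\[
M^{-1}VM^{-1}=\nu_+c_+c_+^\dagger+\nu_-c_-c_-^\dagger .
\]
Write a normalised Fourier mode as $M^{-1}R_\omega=\sqrt2(\hat b_+c_++\hat b_-^\dagger c_-)$. The state $\rho$ of the pair is a product of thermal states with $2\langle\hat b_\pm^\dagger\hat b_\pm\rangle+1=\nu_\pm\ge1$.

With $M$ held fixed, nearby spectra are parametrised by $\nu_\pm$ and by the off-diagonal element $\xi=2\langle\hat b_+\hat b_-\rangle$. The two real components of $\xi$ change the squeezing strength and angle. The squared error in Eq.~(\ref{cost}) is
\begin{equation}
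u_+^2\,\delta\nu_+^2+u_-^2\,\delta\nu_-^2+2u_+u_-|\delta\xi|^2 .\tag{S1}
\end{equation}

For each parameter $\vartheta\in\{\nu_+,\nu_-,\xi\}$ there is a zero-mean operator $\hat O$ with
\begin{equation}
\partial_\vartheta\rho=\hat O^\dagger\rho/\langle\hat O\hat O^\dagger\rangle .\tag{S2}
\end{equation}
For $\nu_\pm$, differentiating the thermal distribution gives $\hat O=2\hat b_\pm^\dagger\hat b_\pm+1-\nu_\pm$, with $\langle\hat O\hat O^\dagger\rangle=\nu_\pm^2-1$. (If $\nu_\pm=1$, the bound below is trivial.)

For $\xi$, take $\hat O=2\hat b_+\hat b_-$, with $\langle\hat O\hat O^\dagger\rangle=(\nu_++1)(\nu_-+1)$. To first order, $\xi$ is generated at fixed $\nu_\pm$ by $\delta\rho=[z\hat O^\dagger-z^*\hat O,\rho]$. Since $\rho\hat O^\dagger=\beta\hat O^\dagger\rho$ with $\beta=\prod_\pm(\nu_\pm-1)/(\nu_\pm+1)$, we have $\delta\rho=(1-\beta)(z\hat O^\dagger\rho+z^*\rho\hat O)$ and $\xi=(1-\beta)z\langle\hat O\hat O^\dagger\rangle$. This gives Eq.~(S2) for the complex derivative $\partial_\xi$.

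Now apply any POVM $\{\Pi_o\}$ to the $T\Delta$ pairs. Let $\rho_{\rm tot}$ be their joint state and $\hat O_{\rm tot}$ the sum of $\hat O$ over the pairs. Local unbiasedness of an estimate with error $\delta\vartheta(o)$ reads
\[
\sum_o\delta\vartheta(o)\Tr[\Pi_o\hat O_{\rm tot}^\dagger\rho_{\rm tot}]=\langle\hat O\hat O^\dagger\rangle .
\]
By the Cauchy-Schwarz inequality, the squared modulus of the left side is at most $\langle|\delta\vartheta|^2\rangle\,T\Delta\,\langle\hat O\hat O^\dagger\rangle$. Thus
\begin{equation}
\langle\delta\nu_\pm^2\rangle\ge\frac{\nu_\pm^2-1}{T\Delta},\qquad
\langle|\delta\xi|^2\rangle\ge\frac{(\nu_++1)(\nu_-+1)}{T\Delta}.\tag{S3}
\end{equation}
Inserting these in Eq.~(S1) gives Eq.~(\ref{CQ}).

\subsection*{B. Periodic local oscillator}

Expand $A^{-1}ee^T=\sum_kG_ke^{ik\Omega t}$. Then $G_0=1$, and Parseval's identity gives $\sum_kG_kG_k^\dagger=A^{-1}\,\overline{ee^T}A^{-1}=A^{-1}$. Since $\tilde R_\omega=\sum_kG_kR_{\omega+k\Omega}$, its covariance is
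\[
V(\omega)+\sum_{k\ne0}G_kV(\omega+k\Omega)G_k^\dagger .
\]
This equals $V+N$ when the images hold vacuum, and $\Tr A=1$ implies $\det N=1$. If the images only satisfy $1-\delta\le V\le1+\delta$, the added noise lies between $(1\pm\delta)N$. The bias in the norm of Eq.~(\ref{cost}) is then at most $\delta\Tr V^{-1}N$.

Choose $\Omega$ so that the bin contains no multiple of $\Omega/2$. The $\tilde R_\omega$ in the bin are then independent circular Gaussian vectors. If such vectors have covariance $\Sigma$, element $ab$ of their sample covariance has variance $\Sigma_{aa}\Sigma_{bb}/(T\Delta)$. Applying this to $V^{-1/2}\tilde R_\omega$ gives Eq.~(\ref{CN}).

These distributions form an exponential family with mean parameter $\Sigma$, so the sample covariance attains their Cram\'er-Rao bound. For heterodyning at beat frequency $\Omega$, the vector $\tilde R_\omega$ is equivalent to the two current components at $\Omega\pm\omega$. All other components are independent of these and of $V$ in the bin. No other processing can therefore improve on Eq.~(\ref{Chet}).

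For $N=N_*=M^2$, the vectors $M^{-1}\tilde R_\omega$ have covariance ${\rm diag}(\nu_++1,\nu_-+1)$ in the circular basis. The estimate of $\xi$ thus saturates Eq.~(S3), and $C=(2+U)^2$ with $U=u_++u_-$. Since $0<u_\pm\le1$, we have $D=|u_+-u_-|\le\min(U,2-U)$. Hence $2C_Q-C=4-U^2-2D^2$ is at least $4-3U^2>0$ for $U\le1$, and at least $(2-U)(3U-2)\ge0$ for $U\ge1$. This proves Eq.~(\ref{Cdither}).

To find $N_*$ we adapt the iterative unsqueezing of Ref.~\cite{Bittel}. Measure the sample covariance $\hat\Sigma$ until $\frac23(V+N)\le\hat\Sigma\le\frac43(V+N)$ holds with the desired confidence. The number of pairs required does not depend on $V$ or $N$. Then replace $N$ by $\re\hat\Sigma/\sqrt{\det\re\hat\Sigma}$.

If $M^{-1}NM^{-1}$ has condition number $\kappa$, the new condition number is at most
\[
2\,\frac{\bar\nu+\kappa^{1/2}}{\bar\nu+\kappa^{-1/2}}\le2\kappa^{1/2},\qquad\bar\nu=\tfrac12(\nu_++\nu_-)\ge1 .
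\]
Heterodyning has $\kappa_0=S_{\max}/S_{\min}$, so $j$ rounds give $\kappa\le4\kappa_0^{2^{-j}}$. This is at most 8 once $j\ge\log_2\log_2\kappa_0$. A further vanishing fraction of a long trace then gives $N\to N_*$.

\subsection*{C. Optomechanical line}

Equation~(\ref{OM}) has $\det V=1+|K|^2/q$. With $N={\rm diag}(\sigma,1/\sigma)$, where $\sigma=\tan^2\alpha$,
\[
\Tr V^{-1}N=\sigma+\frac{\sigma|K|^2+1/\sigma}{1+|K|^2/q}\le\sigma(1+q)+\frac{q}{\sigma|K|^2}.
\]
In the band, $|K|\ge K_b=2q(2\bar n+1)/\sqrt{1+x_b^2}$. The choice $\sigma=\sqrt{q/(1+q)}/K_b$ gives
\[
\Tr V^{-1}N\le\frac{\sqrt{(1+1/q)(1+x_b^2)}}{2\bar n+1}.
\]
Loss replaces $V$ by $\eta V+1-\eta\ge\eta V$, which multiplies this bound by at most $1/\eta$. Equation~(\ref{line}) follows from Eq.~(\ref{CN}) and $C_Q\ge4$.

For $|K|^2\gg q$, the smaller eigenvalue of Eq.~(\ref{OM}) tends to $1/(1+q)$ and the larger one diverges. With Eq.~(\ref{Chet}), this gives the quoted heterodyne costs.

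\subsection*{D. Limit on schedules of fixed settings}

A schedule is a sequence of frequency-independent settings $N$, each held for a time long compared with $1/\Delta$. Homodyning is included as a limit. Let $e_s$ be the squeezed axis in a bin, and let $N_\parallel$ and $N_\perp$ be the diagonal elements of $N$ along and across it. For the change $\delta V=\vartheta\,s\,e_se_s^T$ confined to that bin, the Fisher information per pair is $\mathcal F^2$, where
\[
\mathcal F=s\,e_s^T(V+N)^{-1}e_s=\frac{1+sN_\perp}{2+N_\parallel/s+sN_\perp}.
\]
Here we used $(V+N)^{-1}=(V^{-1}+N^{-1})/(2+\Tr V^{-1}N)$, which holds for $2\times2$ matrices of unit determinant.

Put $r=s\sqrt{N_\perp/N_\parallel}$. Since $N_\parallel N_\perp\ge1$, we have $\mathcal F\le\min(1,r+r^2)\le\min(1,2r)$. Let $\psi\in[-\pi/2,\pi/2]$ be the angle between $e_s$ and the minor axis of $N$. Then $r\le s/|\sin\psi|\le\pi s/(2|\psi|)$. For every $N$, therefore,
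\[
\int\mathcal F^2\,d\psi\le\int\min(1,\pi^2s^2/\psi^2)\,d\psi\le4\pi s .
\]
Fisher information adds over the settings, in expectation if they are chosen adaptively, and all bins share the same settings. Among axes spanning an angle $\Phi$, one must have mean information at most $4\pi s/\Phi$ per pair. The error in $\vartheta$ is one element of the matrix in Eq.~(\ref{cost}), so the Cram\'er-Rao inequality gives Eq.~(\ref{nogo}).

\subsection*{E. Slotted local oscillator}

{\em Window.} Fix a centre frequency $\omega_0$. Put $\ell_0=\ell(\omega_0)$, $d_k=|\zeta_k-\omega_0|$ and $\tau=12\sqrt3\,\ell_0$, and define
\begin{equation}
\tilde w_0(\omega_0+x)=\sinc(4\sqrt3\,\ell_0x)\prod_{k=1}^p\left[1-\frac{x^2}{(\zeta_k-\omega_0)^2}\right]\sinc^2\!\left(\frac{\sqrt3\,x}{d_k}\right).\tag{S4}
\end{equation}
This function is entire, has exponential type $\tau/2$, and vanishes at every $\zeta_k$ with the required multiplicity.

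We use $\sinc^2y\le1/(1+y^2/3)$. This is immediate for $y^2\ge3/2$, and otherwise follows from the positive series $1/\sin^2y=1/y^2+1/3+\cdots$. Each factor of the product in Eq.~(S4) therefore has modulus at most one for real $x$, so
\[
\int|\tilde w_0|^2\frac{d\omega}{2\pi}\le\frac1{8\sqrt3\,\ell_0}=\frac3{2\tau}.
\]
For $|x|\le1/(9\ell_0)$, the inequality $\sinc y\ge1-y^2/6$ gives
\[
|\tilde w_0|\ge\frac{73}{81}\prod_k\left(1-\frac{x^2}{d_k^2}\right)^2\ge\frac{73}{81}\left(\frac{80}{81}\right)^2>\frac{\sqrt3}2 .
\]
Let $w$ be $w_0$ normalised to $\int|w|^2dt=1$. Then
\begin{equation}
|\tilde w(\omega)|^2\ge\tau/2\qquad\text{for }|\omega-\omega_0|\le1/(9\ell_0).\tag{S5}
\end{equation}

Both $\tilde w$ and $\tilde F=\tilde wW$ are entire, of type at most $\tau/2$, and square integrable on the real axis. By the Paley-Wiener theorem, $w(t)$ and $F(t)$ vanish for $|t|>\tau/2$. The complex process
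\[
z(t)=\int F(t-t')R(t')\,dt'
\]
therefore depends on $R$ only within a slot of length $\tau$ centred on $t$. Its correlation function $Z(t)=\langle z(t)z(0)^\dagger\rangle$ has spectrum $\Sigma=|\tilde w|^2WVW^\dagger$.

{\em Sampling.} Choose $J$ slot centres $t_j$ with independent spacings, each equal to $\tau$ plus an exponential wait of mean $\tau/4$. The slots do not overlap, and their rate is $\lambda=4/(5\tau)$. For each slot, draw independently $v_j=e^{i\phi_j}c_\pm$ with uniform phase and sign. Then $v^Tv=0$, and the averages of $v$, $vv^T$ and $vv^\dagger$ are $0$, $0$ and $1/2$.

Steer the LO along $f_j(t)=\re[F(t_j-t)^Tv_j^*]$, and record
\[
y_j=\int|f_j(t)|\,i(t)\,dt=\re[v_j^\dagger z(t_j)].
\]
The vector $r_j=4y_jv_j$ averages over $v_j$ to $z(t_j)$.

Let $P(t)\,dt$ be the expected number of pairs whose separation $t_{jk}=t_j-t_k$ lies in $dt$. Let $g(t)=\sinc(\pi\Delta t)$ for $t\le J\tau/2$, and zero beyond. We form
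\begin{equation}
\hat\Sigma_1=\sum_{j>k}\frac{g(t_{jk})e^{i\omega t_{jk}}}{P(t_{jk})}\,r_jr_k^\dagger+{\rm H.c.},\tag{S6}
\end{equation}
whose mean is $\int_\tau^\infty g\,e^{i\omega t}Z\,dt+{\rm H.c.}$

Shorter lags come from $J'=\lceil J\sqrt{\Delta\tau}\,\rceil$ extra slots of length $2\tau$. In each we draw $t$ uniformly from $[0,\tau]$ and independent $v,v'$ as above. We measure the single variable $y=\re[v^\dagger z(t'+t)+v'^\dagger z(t')]$, where $t'$ lies $\tau/2$ after the start of the slot. The average of $8y^2vv'^\dagger$ over $v$ and $v'$ is $z(t'+t)z(t')^\dagger$. Hence
\begin{equation}
\hat\Sigma_0=\frac{8\tau}{J'}\sum_{\rm slots}g(t)e^{i\omega t}\,y^2\,vv'^\dagger+{\rm H.c.}\tag{S7}
\end{equation}
supplies the missing integral from $0$ to $\tau$.

For every rational $V$, the mean of $\hat\Sigma=\hat\Sigma_0+\hat\Sigma_1$ tends as $J\to\infty$ to the average of $\Sigma$ over the bin. Our estimate is $\hat V=W^{-1}\hat\Sigma\,(W^\dagger)^{-1}/|\tilde w|^2$, with $W$ and $\tilde w$ evaluated at the bin centre.

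{\em Variance for $V=V_0$.} Now $z$ is unit white noise convolved with $w$. Because $v_j^Tv_j=0$, the $y_j$ are independent Gaussians of variance $1/2$, whatever the times and polarisations. The $r_j$ are thus independent, with $\langle r\rangle=0$, $\langle rr^T\rangle=0$ and $\langle|r|^2\rangle=8$. Different pairs in Eq.~(S6) are uncorrelated, so
\[
\langle\|\hat\Sigma_1\|^2\rangle=128\int_\tau^{J\tau/2}\frac{g(t)^2}{P(t)}\,dt .
\]

Let $h_m$ be the density of a sum of $m$ spacings, and let $h=\sum_{m\ge1}h_m$. Then $P=\sum_{m<J}(J-m)h_m$, and only $m\le t/\tau$ contribute. Hence $(J-t/\tau)h\le P\le Jh$.

The centres can be generated from a Poisson process of rate $4/\tau$ by imposing a dead time $\tau$, so $h\ge4e^{-4}/\tau$ for $t>\tau$. The spacing density is bounded with an exponential tail, so the renewal theorem gives $h(t)\to\lambda$ at large $t$ \cite{Feller}. Dominated convergence and $\int_0^\infty\sinc^2(\pi\Delta t)\,dt=1/(2\Delta)$ now give
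\begin{equation}
\lim_{\Delta\tau\to0}\,\lim_{J\to\infty}\,(J/\lambda)\,\Delta\,\langle\|\hat\Sigma_1\|^2\rangle=64/\lambda^2 ,\tag{S8}
\end{equation}
where $J/\lambda$ is the duration of the record to leading order.

The terms of Eq.~(S7) are independent, with $\langle y^2\rangle\le2$ and $\langle y^4\rangle\le12$. Their total variance is at most $3072\,\tau^2/J'$. Both this variance and the extra time are fractions $O(\sqrt{\Delta\tau})$ of the main ones, so Eq.~(S8) also gives the variance of $\hat\Sigma$. All these corrections depend on $J$ and $\Delta\tau$ only, so the limits hide no dependence on the squeezing. By Eq.~(S5), every bin with $|\omega-\omega_0|\le1/(9\ell_0)$ has cost
\begin{equation}
\frac{64}{(\lambda|\tilde w|^2)^2}\le\frac{64}{(2/5)^2}=400 .\tag{S9}
\end{equation}

{\em Inexact reference.} Condition on the times and polarisations. Each real component of $\hat\Sigma$ is a quadratic form $y^TQy$ in Gaussian variables of covariance $\Gamma_y$, and has variance $2\Tr(Q\Gamma_yQ\Gamma_y)$. This is monotone in $\Gamma_y$, so $V\le\mu_2V_0$ multiplies it by at most $\mu_2^2$.

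It remains to bound the variance of the conditional mean. For rational $V$, the covariance $\langle y_jy_k\rangle$ decays exponentially in $t_{jk}\ge(j-k)\tau$. The weights in Eq.~(S6) are $O(1/J)$, uniformly in $\Delta$. Changing one spacing or one $v_j$ affects at most $m+1$ pairs with $j-k=m$, and so changes the conditional mean by $O(1/J)$.

The Efron-Stein inequality bounds the variance of a function of independent variables by half the sum of the mean-square changes on resampling each one \cite{Steele}. It gives $O(1/J)$ here, which contributes $O(\Delta)$ to $C$. The conditional means in Eq.~(S7) are independent and each is $O(1/J')$, so they contribute $O(\sqrt\Delta)$. Both contributions vanish as $\Delta\to0$.

Finally, $V\ge\mu_1V_0$ implies $\|V^{-1/2}\,\delta V\,V^{-1/2}\|\le\|W\,\delta V\,W^\dagger\|/\mu_1$. Equation~(S9) is therefore multiplied by at most $(\mu_2/\mu_1)^2$.

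{\em Covering the band.} Since $|\omega_0+x-\zeta_k|\le d_k(1+\ell_0|x|)$, we have $\ell(\omega_0+x)\ge\ell_0/(1+\ell_0|x|)$. Each half of the interval in Eq.~(S5) thus carries $\int\ell\,d\omega\ge\ln(10/9)>1/10$. Cut $B$ into $\lceil5\Lambda\rceil$ pieces of equal $\int\ell\,d\omega$, and centre one window at the midpoint of each piece in this measure. Every piece then lies within its window's interval. Sharing $T$ equally among the windows proves Eq.~(\ref{slots}).

For the version independent of the pole positions, discard the frequencies within $\epsilon|B|/(2p)$ of any $\re\zeta_k$, where $|B|$ is the width of the band. At most $p+1$ intervals remain. On them, each pole contributes at most $2\ln(1+p/\epsilon)$ to $\int\ell\,d\omega$. They are therefore covered by at most $10p\ln(1+p/\epsilon)+p+1$ windows.

\end{document}
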